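\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Closed-Form Solvability of Multi-Antenna Spectrum Sharing in Cognitive Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-antenna secondary user in a cognitive radio network maximizes its rate under a transmit-power constraint and one interference-power constraint per primary receiver. Zhang and Liang solved this problem in closed form for a single-antenna secondary receiver and one single-antenna primary receiver. Later general solutions contain dual variables that are found numerically.

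This paper determines all antenna configurations that have a closed-form solution. They form three families, each of which is solved by equations of degree at most four. In every other configuration the capacity has no closed form, even if elementary functions, integrals and singular-value decompositions (SVDs) of the channel dimension are allowed. The exact algebraic degree of the optimum is also found for one primary receiver with any number of data streams, and for one data stream with any number of primary receivers. In both cases the Galois group is the full symmetric group.
\end{abstract}

\section{Introduction}

A cognitive radio (CR) may reuse a licensed band as long as the interference at each primary receiver stays below a prescribed level \cite{Gastpar}. With several antennas, the secondary transmitter can meet these limits by shaping its signal in space. Zhang and Liang \cite{ZL} formulated the resulting capacity problem as a convex program. Their Theorem~2 solves it in closed form when the secondary channel is multiple-input single-output (MISO) and there is one primary receiver with one antenna. They state without proof that the multiple-input multiple-output (MIMO) case has no closed form in general. They also consider one unlikely for a MISO link as soon as there are two primary antennas.

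Later work showed that the optimum is water-filling (WF) \cite{Telatar} over a channel whitened by a combination of the constraint matrices \cite{ZLC}. Loyka \cite{Loyka1,Loyka2} gave this solution in full generality, up to the dual variables that define the combination. He also found these variables in special cases, including redundant constraints, common eigenvectors, and certain full-rank and rank-one solutions. To our knowledge, it has not been determined when they can be found for arbitrary channels.

This paper answers that question for every antenna configuration.
\begin{itemize}
\item Closed forms, valid for all channels and power levels, are derived for three families of configurations. The families properly contain the case of \cite[Theorem~2]{ZL} and include MISO links with several primary antennas.
\item No other configuration has a closed form. This remains true under a broad definition that includes WF and the SVD-based schemes of \cite{ZL} with closed-form power allocation.
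\item The least degree of the equations that must be solved is found exactly for all configurations with one primary receiver and for all MISO configurations.
\end{itemize}

Galois theory was applied to optimization by Bajaj \cite{Bajaj}, and recently to a convex problem on Gaussian quantum states in \cite{KK}. The algebraic degree of semidefinite programming was studied in \cite{NRS}. The closest work in communications is by Vidal Alegr\'ia and Edfors \cite{VE}. They use a sextic with full symmetric group to rule out elementary formulas for the optimal phases of a reconfigurable surface with three or more elements. That is a different, non-convex problem, and its treatment does not exclude eigendecompositions of large matrices. Our count for one data stream contains two known counts as extreme cases. One is the number $\binom{2K}{K}$ of Baillieul and Byrnes \cite{BB} for power-flow equations. The other is the classical sequence of polar degrees of the variety of rank-one matrices.

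Section~\ref{sec:model} gives the model and states the classification. Sections~\ref{sec:one} and~\ref{sec:many} treat one and several primary receivers. Section~\ref{sec:num} gives examples and Section~\ref{sec:end} concludes. The longer proofs are in the appendices.

We write $|X|$, $\Tr X$, $\adj X$ and $X^\dagger$ for the determinant, trace, adjugate and conjugate transpose, and $(x)^+=\max(x,0)$. The coefficient of $z^j$ in a power series $f$ is $[z^j]f$. The symmetric and alternating groups are $\mathfrak S_d$ and $\mathfrak A_d$. A group \emph{involves} $\mathfrak A_d$ if $\mathfrak A_d$ is a quotient of one of its subgroups. ``General'' means outside a proper algebraic subset.

\section{System Model and Problem Formulation}\label{sec:model}

The secondary transmitter has $M_t$ antennas. The secondary receiver has $M_0$ antennas and unit white Gaussian noise. There are $K\ge1$ primary receivers with $M_1,\dots,M_K$ antennas. These integers form the \emph{configuration}. The channel to receiver $k$ is $G_k\in\CC^{M_k\times M_t}$, and $A_k=G_k^\dagger G_k$. We assume $G_0\neq0$. The capacity $C$ is the value of the problem ({\bf P1})
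\begin{align*}
\text{Maximize}\quad&\log_2|I+G_0SG_0^\dagger|\\
\text{Subject to}\quad&\Tr S\le P_t,\qquad \Tr(A_kS)\le\Gamma_k\ \ (1\le k\le K),\qquad S\succeq0 .
\end{align*}
The \emph{data} are the real and imaginary parts of the channel entries and the positive numbers $P_t,\Gamma_1,\dots,\Gamma_K$. Put $F=2^C$ and
\[
N=\min(M_t,\ M_0+M_1+\dots+M_K).
\]
This is the general rank of the matrix obtained by stacking all the channels.

We first recall the solution up to dual variables \cite{ZLC,Loyka1,Loyka2}. For $t\in[0,\infty)^K$ let
\[
p(t,x)=\Big|I+\sum_{k\ge1}t_kA_k-xA_0\Big|,\qquad \beta(t)=P_t+\sum_{k\ge1}t_k\Gamma_k .
\]
Let $x_1\le x_2\le\cdots$ be the roots of $p(t,\cdot)$. Choose corresponding null vectors $v_i$ such that the $G_0v_i$ are orthonormal. By WF, the unique optimum under the single constraint $\Tr((I+\sum t_kA_k)S)\le\beta$ is
\begin{equation}\label{eq:St}
S(t)=\sum_i(w/x_i-1)^+v_iv_i^\dagger,\qquad\text{where }\sum_i(w-x_i)^+=\beta .
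\end{equation}
If $S(t)$ has rank $s$, its rate is $\log_2F_s$, where
\begin{equation}\label{eq:Fs}
F_s=\frac{(\beta+\sigma)^s}{s^s\,\Pi},\qquad \sigma=\sum_{i\le s}x_i,\qquad \Pi=\prod_{i\le s}x_i .
\end{equation}
Any $S(t)$ that is feasible for {\bf P1} is optimal. Conversely, let $\nu$ and $\mu_k$ be Karush--Kuhn--Tucker (KKT) multipliers of the transmit and interference constraints. If $\nu>0$, the optimum is $S(t)$ with $t_k=\mu_k/\nu$.

The difficulty is to find $t$. The \emph{regime} $\mathcal R_s$ is the set of data for which some $S(t)$, with all $t_k>0$, has rank $s$ and meets all $K+1$ constraints with equality.

The following notion of a formula is that of Khovanskii \cite{Khov}.

\begin{definition}
Let $\mathbb K_0$ be the field of complex rational functions of the data. Consider a tower $\mathbb K_0\subset\dots\subset\mathbb K_l$ of fields of meromorphic functions on a domain of the complexified data space. Suppose that $\mathbb K_{i+1}=\mathbb K_i(y)$, where at each step one of the following holds:
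\begin{itemize}
\item[(a)] $y$ is algebraic of degree at most $D$ over $\mathbb K_i$;
\item[(b)] all first partial derivatives of $y$ lie in $\mathbb K_i$;
\item[(c)] all first partial derivatives of $\log y$ lie in $\mathbb K_i$.
\end{itemize}
The elements of $\mathbb K_l$ are called \emph{$D$-expressions}.
\end{definition}

Thus a $D$-expression may use radicals of any order, exponentials, logarithms, trigonometric functions and their inverses, and indefinite integrals. It may also use any finite number of SVDs of matrices of rank at most $D$.

\begin{theorem}\label{thm:main}
Consider the following configurations:
\begin{itemize}
\item[(i)] $M_t\le2$;
\item[(ii)] $K=1$, $M_0=1$, and either $M_1\le2$ or $M_t\le3$;
\item[(iii)] $K=1$, $M_0=2$ and $M_1=1$.
\end{itemize}
In these configurations, for all data, an optimal $S$ belongs to an explicit finite list of matrices given by radicals.

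In every other configuration there is a nonempty open set of data on which no $D$-expression with
\[
D<\max(6,\,2N-2)
\]
equals $C$ on a subset of positive measure. Likewise, no matrix of such expressions is optimal on a subset of positive measure.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:class}.
\end{IEEEproof}

Since $N<\max(6,2N-2)$, SVDs of the channels, or of projected or whitened channels, do not enlarge the list (i)--(iii). Neither does a division into countably many cases.

The function $F$ is continuous and semialgebraic. Call an irreducible polynomial $\Phi(\mathrm{data},T)$ a \emph{branch polynomial} if $\Phi(\mathrm{data},F)=0$ on a nonempty open set. There are finitely many up to scalars, and by continuity their product vanishes on the whole graph of $F$. The degree and Galois group of $\Phi$ are those of $\Phi\in\mathbb K_0[T]$. The next two lemmas are standard in substance; for the first see \cite{Khov}.

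\begin{lemma}\label{lem:tower}
If the Galois group of a branch polynomial involves $\mathfrak A_d$ with $d\ge5$, then no $D$-expression with $D<d$ is a root of it.
\end{lemma}

\begin{lemma}\label{lem:mono}
If a configuration has a branch polynomial whose group involves $\mathfrak A_d$, then so does every configuration obtained from it by adding antennas or primary receivers.
\end{lemma}
\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{app:lem}.
\end{IEEEproof}

\section{One Primary Receiver}\label{sec:one}

In this section $K=1$, $\Gamma=\Gamma_1$, and $t$ is a scalar.

\subsection{Closed Forms for MISO and MIMO Secondary Channels}

Write $p=p_0(t)-p_1(t)x+p_2(t)x^2-\cdots$. Let $S(\infty)$ be the WF solution supported on the range of $A_1$ under the single constraint $\Tr(A_1S)\le\Gamma$. When $M_0\le2$, every $S(t)$ requires only square roots.

\begin{theorem}\label{thm:closed}
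In case (ii), let $\mathcal T$ be the set of positive roots of the quartic
\begin{equation}\label{eq:q1}
(\beta p_1)'p_0-\beta p_1p_0' .
\end{equation}
In case (iii), write $p=a_0(x)+ta_1(x)$. Let $\mathcal T$ consist of the positive roots of the cubic
\begin{equation}\label{eq:q2}
2(\beta p_2+p_1)'p_0p_2-(\beta p_2+p_1)(p_0p_2)'
\end{equation}
and the positive values of $-a_0(x)/a_1(x)$ at the roots of the quartic
\begin{equation}\label{eq:q3}
(P_ta_1-\Gamma a_0)'\,xa_1-(P_ta_1-\Gamma a_0)(xa_1)' .
\end{equation}
The degrees may drop, and a polynomial that vanishes identically is ignored. In both cases, the best feasible matrix among the $S(t)$ with $t\in\mathcal T\cup\{0,\infty\}$ solves {\bf P1}.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:closed}.
\end{IEEEproof}

\subsection{Exact Degree for Arbitrary Numbers of Antennas}

Put $r=\min(M_0,M_t)$, $m=\min(M_1,M_t)$ and $e=r+m-N$.

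\begin{theorem}\label{thm:one}
Let $K=1$, $N\ge2$ and $1\le s\le r$. Then $\mathcal R_s$ has nonempty interior. Almost everywhere on $\mathcal R_s$, $F$ is a root of one branch polynomial. Its degree is
\begin{align*}
d_1&=2mr-e(e+1),\\
d_s&=\big[2m(r-1)-e(e-1)\big]\binom{r-2}{s-1}+(3m-2e)\binom{r-1}{s-1}-\binom es\qquad(s\ge2),
\end{align*}
and its Galois group is $\mathfrak S_{d_s}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:one}.
\end{IEEEproof}

\section{Multiple Primary Receivers}\label{sec:many}

\subsection{Two Transmit Antennas}

Put $A_{K+1}=I$ and $\Gamma_{K+1}=P_t$. If $M_t=1$, the optimum is $\min_{k\ge1}\Gamma_k/A_k$, with $1/0=\infty$. Let $M_t=2$. On Hermitian $2\times2$ matrices, the form $\langle X,Y\rangle=\Tr(X\adj Y)$ satisfies $\langle X,X\rangle=2|X|$ and has signature $(1,3)$.

Call $J\subset\{1,\dots,K+1\}$ \emph{admissible} if the $A_k$, $k\in J$, are linearly independent and have a positive definite sum. Such a set has at most four elements. The form is nondegenerate on the span of these $A_k$ and negative definite on its orthogonal complement. Hence the span contains unique $X_J$ and $Y_J$ with
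\[
\langle A_k,X_J\rangle=\Gamma_k,\qquad\langle A_k,Y_J\rangle=\langle A_k,A_0\rangle\qquad(k\in J).
\]
Put $Z_J=Y_J-A_0$. If $|X_J|\ge0$, define
\[
S_J=\adj(X_J+\theta_JZ_J),\qquad\theta_J=\min\Big(1/|A_0|,\ \sqrt{-|X_J|/|Z_J|}\Big),
\]
where the term $\theta_JZ_J$ is omitted if $Z_J=0$.

\begin{theorem}\label{thm:two}
Let $M_t=2$. The best feasible $S_J$ solves {\bf P1}, unless $A_0$ has rank one and some $A_k$ with $k\ge1$ are positive multiples of it. In that case an optimum is obtained by removing those constraints, solving the remaining problem, and scaling the solution down just enough to satisfy them.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:two}.
\end{IEEEproof}

\subsection{Exact Degree of Optimal Beamforming}

The regime $\mathcal R_1$ is that of beamforming. For a MISO link it is the only one of the regimes $\mathcal R_s$ that occurs. Define
\begin{equation}\label{eq:Delta}
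\Delta=[z^{M_t-1}]\ \prod_{k=0}^K(1-z^{M_k})\ \sum_{j=0}^K\binom{2j}{j}\binom{j}{K-j}\frac{z^j}{(1-z)^{j+2}} .
\end{equation}
Let $M=\sum_{k=0}^KM_k$. After multiplication by the product, the terms with $j<K$ are polynomials of degree at most $M-2$. The term $j=K$ is a polynomial of degree $M-1$ divided by $1-z$. Therefore $M_t$ may be replaced by $N$ in \eqref{eq:Delta}, and
\begin{equation}\label{eq:large}
\Delta=\binom{2K}{K}M_0M_1\cdots M_K\qquad\text{if }M_t\ge M .
\end{equation}

\begin{theorem}\label{thm:beam}
Consider any configuration. If $\Delta=0$, then $\mathcal R_1$ has measure zero. Otherwise $\mathcal R_1$ has nonempty interior, and almost everywhere on it $F$ is a root of one branch polynomial, of degree $\Delta$ and with Galois group $\mathfrak S_\Delta$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:beam}.
\end{IEEEproof}

\subsection{Classification of All Configurations}\label{sec:class}

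\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:closed} and~\ref{thm:two} cover (i)--(iii). Every other configuration has $N\ge3$. By Lemmas~\ref{lem:tower} and~\ref{lem:mono}, it suffices to reach, by deleting antennas and receivers, a branch polynomial with group $\mathfrak S_d$ and $d\ge\max(6,2N-2)$. Indeed, an expression for $C$ or $S$ gives one for $F$, and a meromorphic identity that holds on a real set of positive measure holds identically.

If $N\ge4$, delete until $M_t=M=N$, keeping the secondary receiver and at least one primary receiver. Then $1\le K\le N-1$ and $\prod M_k\ge1+\sum(M_k-1)=N-K$. So \eqref{eq:large} gives
\[
\Delta\ge2K(N-K)\ge2N-2\ge6 .
\]

If $N=3$ and $K\ge2$, reduce to $M_t=3$, $K=2$ and $M_0=M_1=M_2=1$. There $\Delta=6$.

If $N=3$ and $K=1$, then $M_0\ge2$ and $M_0+M_1\ge4$. Reduce $(M_t,M_0,M_1)$ to $(3,2,2)$, where $d_1=6$, or to $(3,3,1)$, where $d_2=6$.
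\end{IEEEproof}

For a nonempty set $J$ of primary receivers, let $\Delta_J$ be the number \eqref{eq:Delta} after all other primary receivers are deleted.

\begin{corollary}\label{cor}
Outside (i)--(iii), let $D^*$ be the least $D$ such that $C$ is a $D$-expression near almost every data point. Then $D^*=\max_sd_s$ if $K=1$, and $D^*=\max_J\Delta_J$ if $M_0=1$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

For $K=M_0=1$ we have $d_1=2N-2$. Together with the configuration $(3,3,1)$, this shows that the bound on $D$ in Theorem~\ref{thm:main} is best possible for every $N\ge3$.

\section{Numerical Examples}\label{sec:num}

For one single-antenna primary receiver, which is Problem P2 of \cite{ZL}, Theorem~\ref{thm:one} gives the following degrees.
\begin{center}
\begin{tabular}{c|cccc}
$(M_t,M_0)$&$(2,2)$&$(\ge3,2)$&$(3,3)$&$(4,4)$\\\hline
$d_1,d_2,\dots$&$2,1$&$4,3$&$4,6,1$&$6,15,9,1$
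\end{tabular}
\end{center}
Thus a $3\times3$ link has a closed form when it carries one or three streams, but not when it carries two with both constraints active. An $8\times8$ link has $D^*=d_4=315$.

For a MISO link with $M_t=4$ and $K=1,\dots,6$ single-antenna primary receivers, $\Delta=2,6,20,54,60,20$. For larger $K$, $\Delta=0$. Hence $D^*=60$ for every $K\ge5$.

\section{Concluding Remarks and Future Directions}\label{sec:end}

The closed-form solution of \cite{ZL} extends to the configurations (i)--(iii) and to no others. The negative results concern exact formulas only, since {\bf P1} is convex and can be solved efficiently to any accuracy. We have not determined the exact degree on $\mathcal R_s$ when both $K\ge2$ and $s\ge2$. For MIMO links with several primary receivers our results therefore give only lower bounds on $D^*$. It would also be of interest to carry out the same classification under per-antenna power constraints.

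\appendices

\section{Proof of Lemmas~\ref{lem:tower} and~\ref{lem:mono}}\label{app:lem}

\emph{Lemma~\ref{lem:tower}.} Let $\mathcal G_i$ be the Galois group over $\mathbb K_i$. Since $\mathfrak A_d$ is simple, the finite groups that do not involve it are closed under subgroups, quotients and extensions. So $\mathcal G_0$ has a smallest normal subgroup $\mathcal N$ whose quotient does not involve $\mathfrak A_d$, and $\mathcal N\ne1$. The corresponding subgroup of $\mathcal N$ is characteristic and thus equals $\mathcal N$. Hence every nontrivial quotient of $\mathcal N$ involves $\mathfrak A_d$. In particular, $\mathcal N$ has no nontrivial abelian quotient and no proper subgroup of index less than $d$.

A transcendental step leaves the Galois group unchanged. A step (a) passes to a subgroup of index at most $D$. Suppose that $y$ is algebraic of degree $j$ in a step (b) or (c). In (b), $y$ minus $1/j$ times its trace has zero derivatives, so $y\in\mathbb K_i$. In (c), $y^j$ divided by the norm of $y$ has zero derivatives, so the step is cyclic.

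By induction, $\mathcal N\subset\mathcal G_i$ for all $i$. A nontrivial normal subgroup of a transitive permutation group fixes no point. Hence $\mathbb K_l$ contains no root.

\emph{Lemma~\ref{lem:mono}.} The smaller problem is obtained by setting the added channel entries to zero. We do this one real coordinate $\epsilon$ at a time. Let $\Psi$ be a branch polynomial of $F(y,0)$. The product of the branch polynomials of $F(y,\epsilon)$ vanishes on the whole graph, and none of them is divisible by $\epsilon$. So $\Psi$ divides $\Phi(y,0,T)\not\equiv0$ for one such polynomial $\Phi$.

Extend the $\epsilon$-adic valuation to the splitting field of $\Phi$. By Gauss's lemma, $\Phi$ is a product of primitive linear factors over the valuation ring. Thus $\Psi$ splits over the residue field. The Galois group of the residue extension is a quotient of the decomposition group. Therefore the group of $\Psi$ is a quotient of a subgroup of the group of $\Phi$.

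\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

If $\nu=0$, the KKT conditions give $\ker A_1\subset\ker G_0$. Compressing an optimum to the range of $A_1$ then preserves the rate and the interference and does not increase the power. The result is optimal under the interference constraint alone, so it is $S(\infty)$.

We may therefore assume that the optimum is $S(t^*)$ with $t^*>0$, and that $S(0)$ is infeasible. Then $\Tr(A_1S(t^*))=\Gamma$. Along analytic eigenvalue branches, $x_i'=v_i^\dagger A_1v_i$. Since $sw=\beta+\sigma$, equations \eqref{eq:St} and \eqref{eq:Fs} give, for any numbers of antennas,
\begin{equation}\label{eq:der}
\frac{F_s'}{F_s}=\frac{\Gamma+\sigma'}{w}-\sum_{i\le s}\frac{x_i'}{x_i}=\frac{\Gamma-\Tr(A_1S(t))}{w}.
\end{equation}
Hence $F_s'(t^*)=0$, where $s$ is the rank of $S(t^*)$.

In case (ii), $F_1=1+\beta p_1/p_0$, so $t^*$ is a root of \eqref{eq:q1}. The total degree of $p$ is at most $N\le3$. So $\beta p_1$ and $p_0$ have degree at most three, and their Wronskian \eqref{eq:q1} has degree at most four. It is not identically zero, since \eqref{eq:der} would then make $S(0)$ feasible.

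In case (iii), each $p_j$ has degree at most one and each $a_j$ has degree at most two. If $s=2$, then $F_2=(\beta p_2+p_1)^2/(4p_0p_2)$, which gives \eqref{eq:q2}. The $p_j$ have nonnegative coefficients, so the numerator has larger degree than the denominator. Hence \eqref{eq:q2} is not identically zero.

If $s=1$, then $x_1$ is a simple root and $F_1=1+\beta/x_1$. The equation $F_1'=0$ forces $x_1'\ne0$, and hence $a_1(x_1)\ne0$. Locally $t=-a_0(x_1)/a_1(x_1)$, so
\[
F_1=1+\frac{P_ta_1-\Gamma a_0}{xa_1}\Big|_{x=x_1}.
\]
This gives \eqref{eq:q3}. If \eqref{eq:q3} vanished identically, the fraction would be constant. Then $P_ta_1(0)=\Gamma a_0(0)$, that is, $P_t\|G_1\|^2=\Gamma$. Again $S(0)$ would be feasible.

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

Here and in Appendix~\ref{app:beam} we complexify the data. Thus $A_k=\tilde G_kG_k$ with independent complex matrices $\tilde G_k$ and $G_k$. Galois groups are then monodromy groups \cite{Harris}. We use the \emph{uniform position theorem} \cite[Ch.~III, \S1]{ACGH}: the $d$ points in which a moving general line meets an irreducible plane curve of degree $d$ have monodromy group $\mathfrak S_d$.

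\subsection{The curve $p=0$}

The monomials $t^ix^j$ of $p$ satisfy $i\le m$, $j\le r$ and $i+j\le N$. Consider first a general polynomial $p$ with this support. By Bertini's theorem, its curve in $\CC\times\PP^1$ is smooth, irreducible, and transversal to $x=0$ and $x=\infty$.

For fixed $t$, the polynomial $p(t,\cdot)$ is arbitrary of degree at most $r$. A dimension count therefore shows that each finite fiber has at most one of the following: a single double root, a simple root at $0$, or a simple root at $\infty$. The last two occur at $m$ and $N-r=m-e$ values of $t$, respectively. By the Newton polygon, the curve is unramified over $t=\infty$. There, $e$ roots grow linearly with distinct slopes, and the other $r-e$ have distinct finite nonzero limits.

The number of branch points is the degree of the discriminant $p_r^{2r-2}\prod_{i<j}(x_i-x_j)^2$, namely
\[
n_b=(2r-2)(m-e)+r(r-1)-(r-e)(r-e-1)=2m(r-1)-e(e-1).
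\]
The monodromy of the $r$ roots is transitive and generated by transpositions, so it is $\mathfrak S_r$.

Such a $p$, normalized by $p(0,0)=1$, does arise from complex channels. We use \cite[Prop.~1.11]{Beau}: a Cohen--Macaulay sheaf $\mathcal M$ of dimension one on $\PP^2$ with $H^0(\mathcal M(-1))=H^1(\mathcal M(-1))=0$ is the cokernel of a square matrix of linear forms. Take for $\mathcal M(-1)$ the direct image of a line bundle without cohomology on the normalization of the projective curve. The matrix has size $\chi(\mathcal M)=N$, so its determinant is $p$ up to a constant. We may take its constant term to be $I$.

The corank of this matrix at a point is at least the number of branches through that point. There are $N-m$ and $N-r$ branches through the points at infinity of the $t$- and $x$-axes. So the coefficients of $t$ and $x$ have ranks at most $m$ and $r$. Padding them with zeros gives $A_1$ and $-A_0$. Hence all the properties above hold for general channels.

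\subsection{Counting critical points}

Let $\mathcal C_s$ be the compact Riemann surface of pairs $q=(t,\text{a set of $s$ roots})$. It is connected and has degree $\binom rs$ over the $t$-line. It has $n_b\binom{r-2}{s-1}$ simple ramification points, a number read as zero if $r=1$. Different subsets have different sums for general $t$. So $(t,\sigma)$ maps $\mathcal C_s$ birationally onto a plane curve $\Sigma$.

Let $(P_t,\Gamma)$ be general and put $L=\beta+\sigma$. The function $L$ has $\binom rs+(m-e)\binom{r-1}{s-1}$ poles, all simple. It has equally many simple zeros, and these are the zeros of $F_s$. The poles of $F_s$ are
\begin{itemize}
\item the $m\binom{r-1}{s-1}$ zeros of $\Pi$;
\item the $\binom rs-\binom es$ points over $t=\infty$ at which some chosen root is bounded;
\item if $s\ge2$, the $(m-e)\binom{r-1}{s-1}$ poles of $\Pi$ over finite $t$.
\end{itemize}
The form $d\log F_s$ has a simple pole at each zero or pole of $F_s$. The canonical degree of $\mathcal C_s$ is $n_b\binom{r-2}{s-1}-2\binom rs$. Adding these numbers shows that $d\log F_s$ has $d_s$ zeros. We have $d_s>0$, because $N\ge2$ and $e\le\min(m,r)$.

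The derivative of $d\log F_s$ with respect to $P_t$ is $s\,d(1/L)$. At any fixed point it is nonzero for general $(P_t,\Gamma)$, since the poles of $L$ are simple and $dt$, $d\sigma$ have no common zero. Hence the $d_s$ zeros avoid any given finite set. They are the solutions of
\begin{equation}\label{eq:line}
P_t+\Gamma U+V=0,\qquad (U,V)=\kappa(q):=(t,\sigma)-\frac{s\Pi}{\Pi'}\,(1,\sigma'),
\end{equation}
and they are simple for general $P_t$.

Along a critical point, the derivatives of $\log F_s$ with respect to $P_t$ and $\Gamma$ are $s/L$ and $st/L$. These determine $(t,\sigma)$ and thus $q$. So the $d_s$ critical values are distinct for general data. By \eqref{eq:der}, $F$ is one of them on $\mathcal R_s$.

\subsection{Monodromy}

Replacing each $\tilde G_k$ by $(I+cA_0)^{-1}\tilde G_k$ shifts every root $x_i$ by $c$. We may thus vary $c$ as well as $P_t$ and $\Gamma$.

\emph{Case $s=1$.} The critical equation is $\Gamma(x+c)=(P_t+t\Gamma)x'$. It says that the tangent to $p=0$ passes through the general point $(-P_t/\Gamma,-c)$. Uniform position for the dual curve gives $\mathfrak S_{d_1}$.

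\emph{Case $s=r=N$.} Here $L$ is an arbitrary affine function of $t$, $\Pi$ is proportional to $p_0$, and $d_s=\min(m,N-1)$. For $L=t$, the critical equation is $Np_0-tp_0'=0$. Up to scale, this is a general polynomial of degree $d_s$. So the group is $\mathfrak S_{d_s}$.

\emph{Remaining cases.} Now $s\ge2$ and $\Sigma$ is not a line: if $s<r$ then $\sigma$ is not a function of $t$, and if $s=r<N$ it has a finite pole. By \eqref{eq:line} and uniform position, it suffices to show that $\kappa$ is birational onto its image after a general shift $c$. Up to translation, the shifted map $\kappa_c$ is given by \eqref{eq:line} with $\Pi$ replaced by $\Pi_c=\prod_{i\le s}(x_i+c)$. The point $\kappa_c(q)$ lies on the tangent to $\Sigma$ at $q$ and moves along it as $c$ varies.

Suppose that $\kappa_c$ is not birational for general $c$. Then there is an irreducible surface of triples $(q,\tilde q,c)$ with $q\ne\tilde q$ and $\kappa_c(q)=\kappa_c(\tilde q)$ that dominates the pairs $(q,c)$. Consider its image in $\mathcal C_s\times\mathcal C_s$.

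If the image is a curve, then a general pair on it satisfies $\kappa_c(q)=\kappa_c(\tilde q)$ for all $c$. The tangents at $q$ and $\tilde q$ then coincide. This is impossible, since a general tangent of $\Sigma$ has only one point of tangency.

So the image is dense. Let $\tau$ be the first coordinate of the intersection of the two tangents. Then the two monic polynomials in $c$,
\[
\Pi_c(q)+\frac{\tau-t}{s}\,\Pi_c'(q)\qquad\text{and}\qquad\Pi_c(\tilde q)+\frac{\tau-\tilde t}{s}\,\Pi_c'(\tilde q),
\]
have a resultant that vanishes identically in $(q,\tilde q)$. Take $q$ general and $\tilde q$ nearby, with $\tilde t=t+\epsilon$. Then $\tau=t+\epsilon/2+O(\epsilon^2)$. The roots of the two polynomials are, respectively,
\[
-x_i-\frac{1}{2s}x_i'\epsilon+O(\epsilon^2)\qquad\text{and}\qquad-x_i-\Big(1-\frac1{2s}\Big)x_i'\epsilon+O(\epsilon^2).
\]
The $x_i$ are distinct, $x_i'\ne0$ and $s\ge2$. So there is no common root for small $\epsilon\ne0$, a contradiction.

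In all cases the polynomial whose roots are the critical values has group $\mathfrak S_{d_s}$. In particular it is irreducible.

\subsection{The regime has interior}

The critical points are parametrized by the channels, $q$ and $w$, through $\Gamma=w\Pi'/\Pi-\sigma'$ and $P_t=sw-\sigma-t\Gamma$. They form an irreducible variety. It is generically finite over the triples (channels, $t$, $w$), and it dominates the data space because $d_s>0$.

Take $\tilde G_k=G_k^\dagger$, $t>0$, the $s$ smallest roots, and $x_s<w<x_{s+1}$, where $x_{r+1}=\infty$. These points cover a real open set of triples, so they are Zariski dense. Those with $\Gamma\neq0$ map into $\mathcal R_s$. Thus $\mathcal R_s$ is Zariski dense and semialgebraic, and so it has nonempty interior.

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

For $M_t=2$ we have $|I+A_0S|=1+\Tr(A_0S)+|A_0||S|$. Let $S$ be optimal. It is nonzero, so the multiplier of $S\succeq0$ is a nonnegative multiple of $X=\adj S$, and it vanishes if $|S|>0$. The KKT conditions become
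\begin{equation}\label{eq:kkt}
\sum_{k\in J}\nu_kA_k=A_0+\omega X,\qquad\omega\ge|A_0|,\qquad(\omega-|A_0|)\,|X|=0 ,
\end{equation}
with $\nu_k>0$ and $\langle A_k,X\rangle=\Gamma_k$ for $k\in J$. By Carath\'eodory's theorem, the $A_k$ with $k\in J$ may be taken linearly independent.

If $\omega=0$, then $A_0$ has rank one and these $A_k$ are multiples of it. This is the exceptional case. There the rate increases with $\Tr(A_0S)$, and the removed constraints only bound this quantity. So the scaled solution is optimal.

Let $\omega>0$. A common null vector of $A_0$ and $X$ would span the range of $S$ and give zero rate. Hence the right side of the first equation in \eqref{eq:kkt} is positive definite, and $J$ is admissible. Orthogonal decomposition gives
\[
X=X_J+Z_J/\omega,\qquad 0\le|X|=|X_J|+|Z_J|/\omega^2 .
\]
If $Z_J=0$, then $S=S_J$. Otherwise $|Z_J|<0$, and $1/\omega$ is at most both numbers in the definition of $\theta_J$. By \eqref{eq:kkt} it equals one of them. So again $S=S_J$.

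\section{Proof of Theorem~\ref{thm:beam}}\label{app:beam}

\subsection{Critical equations}

The problem depends on the stacked channel $R$ only through $RR^\dagger$, a matrix of rank $N$. We may therefore use $N$ transmit antennas, a stacked channel $G\in\CC^{M\times N}$ and a weighted constraint $\Tr(QS)\le P_t$, where $GQ^{-1}G^\dagger=RR^\dagger$. Both complexified parameter spaces dominate the variety of $M\times M$ matrices of rank $N$ with irreducible general fibers. So the degrees and Galois groups are the same in the two models.

Put $A(\lambda)=\sum_{k=0}^K\lambda_kA_k$ and consider
\begin{equation}\label{eq:crit}
(Q-A(\lambda))v=0,\qquad u^T(Q-A(\lambda))=0,\qquad u^TA_kv=b_k\quad(0\le k\le K).
\end{equation}
At a solution, let $P=u^TQv=\sum b_k\lambda_k$. On $\mathcal R_1$ these equations hold with $S=vv^\dagger$, $u=\bar v$, $\lambda=(x_1,-t)$, $b=(F-1,\Gamma_1,\dots,\Gamma_K)$ and $P=P_t$.

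Let $\mathcal I$ be the variety of tuples $(G,\tilde G,Q,vu^T,\lambda)$ with $vu^T\ne0$ that satisfy the first two equations. The third equation defines $b$ on $\mathcal I$. The matrix $Q-A(\lambda)$ ranges over a vector space of dimension $(N-1)^2$. So $\mathcal I$ is smooth and irreducible, of dimension
\[
n_0=2MN+N^2+K+1 .
\]
This is also the dimension of the space of parameters $(G,\tilde G,Q,b)$. Hence, for general parameters, the solutions of \eqref{eq:crit} are finite in number and reduced. For fixed $G$ and $\tilde G$, differentiating \eqref{eq:crit} gives
\begin{equation}\label{eq:env}
dP=\sum_k\lambda_k\,db_k+u^T(dQ)v .
\end{equation}
Thus different solutions have different values of $P$ for general parameters.

\subsection{Counting solutions}

With $u$ as Lagrange multiplier, \eqref{eq:crit} describes the critical points of $\ell=\sum b_k\lambda_k$ on
\[
Y^\circ=\{(\lambda,[v]):Qv=A(\lambda)v\}.
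\]
We compactify $Y^\circ$. Put $f=M-N$. Choose $B$ with $\tilde GB=Q$, and let the $f$ columns of $B'$ span $\ker\tilde G$. Split both matrices into row blocks as $G$ is split. The equation of $Y^\circ$ says that, for a unique $\eta\in\CC^f$,
\[
\lambda_kG_kv=B_kv+B_k'\eta\qquad(0\le k\le K).
\]
We may take $G$, $B$ and $B'$ to be general.

Write $\eta=\hat\eta/\rho$, where $(\rho:\hat\eta)$ are fiber coordinates on a $\PP^f$-bundle $X$ over $\PP^{N-1}$. The coordinates $v_i$, $\rho$ and $\hat\eta_j$ have divisor classes $\zeta$, $\delta$ and $\zeta+\delta$. Let $E=\{\rho=0\}$. Write $\rho\lambda_k=\alpha_k/y_k$, where $(\alpha_k:y_k)$ are fiber coordinates on a $\PP^1$-bundle over $X$, with classes $h_k+\delta$ and $h_k$. In the fiber product $\hat X$ of these $K+1$ bundles, define $Y$ by
\[
\alpha_kG_kv=y_k(\rho B_kv+B'_k\hat\eta)\qquad(0\le k\le K).
\]
For each $k$ these are $M_k$ general members of a base-point-free system of class $h_k+\delta+\zeta$. By Bertini's theorem, $Y$ is smooth of dimension $K$ and transversal to all strata of the divisor $\rho\prod y_k=0$. The complement of this divisor in $Y$ is $Y^\circ$.

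On $\hat X$ consider the bundle of rational $1$-forms
\[
\mathcal W=\bigoplus_k\mathcal O\,d\lambda_k\ \oplus\ \Omega_X(\log E)(E).
\]
Locally, put $\hat\lambda_k=\rho\lambda_k$, and use $y_k=1/\hat\lambda_k$ near $\hat\lambda_k=\infty$. Then
\[
\frac{d\hat\lambda_k}{\rho}=d\lambda_k+\hat\lambda_k\frac{d\rho}{\rho^2},\qquad
\frac{dy_k}{\rho}=-y_k^2\,d\lambda_k-y_k\frac{d\rho}{\rho^2}.
\]
So there is a natural map $\Omega_{\hat X}(E)\to\mathcal W$. At a given point let $J=\{k:y_k=0\}$. The kernel of the map on the fiber is spanned by the $dy_k/\rho$ with $k\in J$, together with $d\rho/\rho$ if the point lies on $E$. The image has zero $d\lambda_k$-component for $k\in J$. By transversality, the conormal bundle of $Y$, twisted by $E$, is a subbundle of $\mathcal W|_Y$. Let $\mathcal V$ be the quotient, which has rank $K$.

For general $b$, the section $d\ell$ of $\mathcal V$ vanishes only on $Y^\circ$. Indeed, it is nonzero where $J\ne\emptyset$, because all $b_k\ne0$. At a point of $E$ with $J=\emptyset$, write $\hat\ell=\sum b_k\hat\lambda_k$, so that $d\ell=d\hat\ell/\rho-\hat\ell\,d\rho/\rho^2$. This vanishes only at a singular zero of $\hat\ell$ on $Y\cap E$. The $\hat\lambda_k$ have no common zero there, since $B'\hat\eta\ne0$. So Bertini's theorem excludes such a point.

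The number of solutions is therefore $\int_Yc_K(\mathcal V)$. By the Euler sequences it equals
\[
\int_{\hat X}\frac{(1+\delta-\zeta)^N(1-\zeta)^f}{1+\delta}\prod_{k=0}^K\Big(\frac{h_k+\delta+\zeta}{1-h_k-\zeta}\Big)^{M_k}.
\]
Since $h_k(h_k+\delta)=0$, integration over the $k$-th $\PP^1$ sends $g(h_k)$ to $(g(0)-g(-\delta))/\delta$. Integration over $X$ is the residue against $d\zeta\,d\delta/(\zeta^N\delta(\zeta+\delta)^f)$ on $|\zeta|\ll|\delta|\ll1$. The result is
\[
\operatorname{Res}\frac{z^{-N}\prod_k(1-z^{M_k})}{\delta^{K+2}(1+\delta)}\,d\zeta\,d\delta,
\qquad z=\frac{\zeta(1-\zeta)}{\zeta(1-\zeta)+\delta(1+\delta)} .
\]
For fixed $\delta$, we have $\zeta(1-\zeta)=\delta(1+\delta)z/(1-z)$, and so
\[
d\zeta=\frac{\delta(1+\delta)}{(1-z)^2}\sum_{j\ge0}\binom{2j}{j}\Big(\frac{\delta(1+\delta)z}{1-z}\Big)^jdz .
\]
Taking the residue in $\delta$ gives \eqref{eq:Delta}. Hence \eqref{eq:crit} has $\Delta$ solutions.

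If $\Delta=0$, then $\mathcal I$ does not dominate the parameters $(G,\tilde G,Q,b)$. By \eqref{eq:env}, it does not dominate them when $b_0$ is replaced by $P$ either. So $\mathcal R_1$ has measure zero. If $K=1$ and $\Delta>0$, then $N\ge2$ and $\Delta=d_1$, and Theorem~\ref{thm:one} applies. From now on $K\ge2$ and $\Delta>0$, which forces $N\ge2$.

\subsection{The polynomial of critical values}

Fix general matrices, and let $\Phi(b,T)=\prod(T-P)$, the product being over the $\Delta$ solutions. We claim that $P=O(\|b\|)$, uniformly over all solutions.

Cover the compact variety $Y$ by finitely many small charts. Each has among its coordinates those of the $y_k$ and $\rho$ that vanish at its center. In a chart away from $E$, the equation $\partial\ell/\partial y_k=0$ gives $b_k\lambda_k^2=O(\|b\|)$ for $k\in J$, while the other $\lambda_k$ are bounded. So $\ell=O(\|b\|)$. In a chart centered on $E$, the equation $\partial\ell/\partial\rho=0$ gives
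\[
\ell=\sum_{k\notin J}b_k\,\partial\hat\lambda_k/\partial\rho=O(\|b\|).
\]
This proves the claim.

The coefficients of $\Phi$ are thus locally bounded rational functions of $b$, and hence polynomials. So $\Phi$ is homogeneous of degree $\Delta$ in $(b,T)$ and monic in $T$.

\subsection{Double transitivity}

The monodromy of the $\Delta$ solutions is transitive, because $\mathcal I$ is irreducible. We show that it is doubly transitive. If $N=2$, then $\Delta=2$ and there is nothing to prove. Let $N\ge3$. Consider two distinct solutions $(vu^T,\lambda)$ and $(v'u'^T,\lambda')$ for the same parameters, with all $b_k\ne0$. We must show that only one component of the variety of such pairs can dominate the parameter space.

\emph{Case 1: $v,v'$ are independent, and so are $u,u'$.} The two rank-one matrices have $4N-2$ parameters. For each $k$, the equation $u^TA_kv=u'^TA_kv'$ defines an irreducible quadric in $(G_k,\tilde G_k)$. On this quadric, the vector
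\[
\pi_k=(u'^TA_kv,\ u^TA_kv')
\]
has nonconstant direction. A matrix $Q$ exists if and only if $\sum(\lambda_k-\lambda_k')\pi_k=0$, and it then has $(N-2)^2$ free parameters. The locus where the $\pi_k$ have rank two therefore gives an irreducible family of dimension $n_0$.

The $\pi_k$ depend on separate variables. So rank one occurs in codimension at least $K\ge2$, and it adds only one parameter to $(\lambda,\lambda')$. Rank zero occurs in codimension at least $K+1\ge3$ and adds two. Both give dimension less than $n_0$.

\emph{Case 2: $v=v'$ after scaling, and $u,u'$ are independent.} The rank-one matrices have $3N-1$ parameters, and $Q$ has $(N-1)(N-2)$. Since $b_k\ne0$, the vector $A_kv$ is a surjective linear function of $\tilde G_k$. The equations $(u-u')^TA_kv=0$ impose $K+1$ conditions. If $\lambda=\lambda'$, the dimension is $n_0-K$. Otherwise $\sum(\lambda_k-\lambda_k')A_kv=0$ imposes $N-1$ further conditions, and the dimension is at most $n_0+2-N$. Both numbers are less than $n_0$. The case with $u$ and $v$ exchanged is symmetric.

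\emph{Case 3: both pairs are dependent.} Then $vu^T=v'u'^T$, and the whole line through $\lambda$ and $\lambda'$ consists of solutions. This does not happen for general parameters.

\subsection{The Galois group of the capacity}

Let $\Bbbk=\CC(G,\tilde G,Q,b_1,\dots,b_K)$. The group of $\Phi$ over $\overline\Bbbk(b_0)$ is normal in its doubly transitive group over $\Bbbk(b_0)$. So it is transitive or trivial.

Suppose that it is trivial. Then each root $P$ is a polynomial in $b_0$, of degree at most one. By \eqref{eq:env}, $vu^T$ is also affine in $b_0$. A line of rank-one matrices has a constant column space or a constant row space. Since $\mathcal I$ is irreducible, one of these alternatives holds identically. Since $\mathcal I$ is invariant under transposition, both do. Then $b_0/b_1$ stays constant as $b_0$ varies with $b_1$ fixed, which is absurd.

Hence, for general values of the other parameters, $\Phi=0$ is an irreducible curve of degree $\Delta$ in the $(b_0,T)$-plane. Replacing $Q$ by $Q+cA_0$ adds $c$ to $\lambda_0$ and $cb_0$ to $P$. For the shifted problem, the equation $\Phi(b,P_t)=0$ in $b_0$ therefore describes the intersection of this curve with the general line $T=P_t-cb_0$. By uniform position, $\Phi(F-1,\Gamma_1,\dots,\Gamma_K,P_t)$ has degree $\Delta$ in $F$ and Galois group $\mathfrak S_\Delta$.

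It remains to show that $\mathcal R_1$ has interior. Consider the points of $\mathcal I$ with $\tilde G=G^\dagger$, $u=\bar v$, $Q\succ0$, $\lambda_0>0>\lambda_k$ for $k\ge1$, and $Q-A(\lambda)\succeq0$ of corank one. Such points exist: take $G_0v\ne0$ and $\lambda_1,\dots,\lambda_K$ close to zero. At these points $\lambda_0$ is the smallest root $x_1$ for $t_k=-\lambda_k$, and it is simple. So $vv^\dagger=S(t)$ when $v$ is small.

These points form a nonempty open subset of the real locus of the smooth irreducible variety $\mathcal I$, so they are Zariski dense. Those with all $b_k\neq0$ map into $\mathcal R_1$. Since $\mathcal I$ dominates the data space, $\mathcal R_1$ is Zariski dense. Being semialgebraic, it has nonempty interior.

\section{Proof of Corollary~\ref{cor}}\label{app:cor}

We first prove the upper bounds, for general data. Let $K=1$. If both multipliers are positive, Theorem~\ref{thm:one} applies. Otherwise the solution is WF, which needs an equation of degree $r\le d_1$.

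Let $M_0=1$, and allow a weighted power constraint $\Tr(QS)\le P_t$. We show by induction on $K$ that all branch polynomials have degree at most $\max(1,\max_J\Delta_J)$. Let $J$ be the set of receivers with $\mu_k>0$. If $\nu>0$, then $F$ is rational when $J=\emptyset$, and otherwise Theorem~\ref{thm:beam} applies to the receivers in $J$.

If $\nu=0$, then $F$ is the optimum under the constraints in $J$ alone. Pick $k\in J$. This optimum is the limit, as $\epsilon\downarrow0$, of the optimum with $A_k$ replaced by $A_k+\epsilon I$. The latter is a general instance with weight $Q=A_k+\epsilon I$ and receivers $J\setminus\{k\}$. Its equation has the required degree by induction. Clearing denominators, removing powers of $\epsilon$ and setting $\epsilon=0$ does not increase the degree.

By these upper bounds and Theorem~\ref{thm:main}, the two maxima are at least six. The matching lower bounds now follow from Theorems~\ref{thm:one} and~\ref{thm:beam} and Lemmas~\ref{lem:tower} and~\ref{lem:mono}.

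\begin{thebibliography}{99}
\bibitem{Gastpar} M. Gastpar, ``On capacity under receive and spatial spectrum-sharing constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~2, 2007.
\bibitem{ZL} R. Zhang and Y.-C. Liang, ``Exploiting multi-antennas for opportunistic spectrum sharing in cognitive radio networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~2, no.~1, 2008.
\bibitem{Telatar} I. E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, no.~6, 1999.
\bibitem{ZLC} R. Zhang, Y.-C. Liang, and S. Cui, ``Dynamic resource allocation in cognitive radio networks,'' \emph{IEEE Signal Process. Mag.}, vol.~27, no.~3, 2010.
\bibitem{Loyka1} S. Loyka, ``The capacity and optimal signaling for Gaussian MIMO channels under interference constraints (full version),'' arXiv:2002.07853, 2020.
\bibitem{Loyka2} S. Loyka, ``On the capacity of Gaussian MIMO channels under interference constraints (full version),'' arXiv:2005.07515, 2020.
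\bibitem{Bajaj} C. Bajaj, ``The algebraic degree of geometric optimization problems,'' \emph{Discrete Comput. Geom.}, vol.~3, 1988.
\bibitem{KK} K. Kalra and V. V. Kocharovsky, ``Quantum-advantage resource of a two-mode Gaussian state: Analytical theory of convex optimization and a Galois no-go for the closed-form solution,'' arXiv:2607.00266, 2026.
\bibitem{NRS} J. Nie, K. Ranestad, and B. Sturmfels, ``The algebraic degree of semidefinite programming,'' \emph{Math. Program.}, vol.~122, 2010.
\bibitem{VE} J. Vidal Alegr\'ia and O. Edfors, ``On the closed-form (un-)solvability of RIS capacity optimization in MISO/SIMO,'' arXiv:2612.05518, 2026.
\bibitem{BB} J. Baillieul and C. I. Byrnes, ``Geometric critical point analysis of lossless power system models,'' \emph{IEEE Trans. Circuits Syst.}, vol.~29, no.~11, 1982.
\bibitem{Khov} A. Khovanskii, \emph{Topological Galois Theory}. Springer, 2014.
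\bibitem{Harris} J. Harris, ``Galois groups of enumerative problems,'' \emph{Duke Math. J.}, vol.~46, 1979.
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris, \emph{Geometry of Algebraic Curves, Volume I}. Springer, 1985.
\bibitem{Beau} A. Beauville, ``Determinantal hypersurfaces,'' \emph{Michigan Math. J.}, vol.~48, 2000.
\end{thebibliography}

\end{document}
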